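\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\Tup}[1]{\bigl\langle #1\bigr\rangle}

\begin{document}

\title{Tensors with Uniform Effects\\ by a Closure Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Computational effects can be described by monads or by large
Lawvere theories, and their tensor combines two effects in such a way
that they commute. When operations have unbounded arities, the tensor
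may be too large to exist. Goncharov and Schr\"oder showed that it
exists whenever one of the two effects is uniform, as are unbounded
nondeterminism and continuations. We give a short, self-contained proof
of this theorem in full generality. The tensor is obtained as a
subtheory of a product, from which it inherits its laws and its
universal property. A single application of the commutation law then
bounds its size. The rewriting procedure, the weak products and the two
quotients of the original proof are not needed.
\end{abstract}

\section{Introduction}

\noindent State, nondeterminism, continuations and other side-effects of
programs admit a common description in terms of monads~\cite{Moggi91}
or, with the emphasis on operations and equations, of Lawvere
theories~\cite{PlotkinPower02}. Since a programming language usually has
several effects, one needs ways of combining them. The \emph{tensor}
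does so by joining two theories and requiring every operation of one to
commute with every operation of the other~\cite{HPP06}.

For \emph{unranked} theories, whose presentations need operations of
arbitrarily large arity, existence of the tensor is a problem of size
that goes back to Manes~\cite{Manes69}. Hyland, Levy, Plotkin and
Power~\cite{HLPP07} showed that continuations can be tensored with every
ranked theory. Goncharov and Schr\"oder~\cite{GS11} then isolated the
class of \emph{uniform} theories, which contains continuations and
unbounded nondeterminism, and proved as their main result that a uniform
theory can be tensored with any theory whatsoever. Some hypothesis is
necessary~\cite{GS11counter}; even finite nondeterminism lacks this
property~\cite{BGLS13}.

The proof in~\cite{GS11}, which is the only one known to us, builds the
tensor from syntax. It forms a category of paths, imposes a congruence
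generated by three schemes, and normalizes paths by repeated rewriting.
From the normal forms it derives local smallness and weak products. A
second, infinitary congruence turns these into products, after which
commutation and the universal property are verified. General existence
criteria are also available: monadicity of the category of \emph{tensor
algebras}~\cite{HLPP07} and, building on this, a cardinality bound on
reachable tensor algebras due to Bowler, Goncharov, Levy and
Schr\"oder~\cite{BGLS13}. A proof through these criteria would delegate
the construction to the theory of adjoint functors and monadicity.

Here we use neither route. We take the product of all theories in which
the two effects commute, and within it the subtheory that they generate.
This is the tensor provided that its hom-sets are small. To see that
they are, we start from variables and constants, close under the
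operations of the first theory, and then close under those of the
uniform theory. A one-line calculation shows that the result is still
closed under the first theory, so nothing further is generated.

The ingredients have precedents. Moving a generic operation outwards by
the commutation law is the idea behind uniformity in~\cite{GS11}, and
the resulting three layers of terms occur there as normal forms. Our
closure lemma follows the pattern of a fact familiar from compact
algebras (cf.~\cite{Manes69}), that the topological closure of a
subalgebra is a subalgebra. Finding a universal object inside a product
is the method of Birkhoff~\cite{Birkhoff35} and of Freyd's initial
object theorem~\cite[V.6]{MacLane98}. Our contribution is the proof that
results from combining them; it invokes none of these results.

Section~\ref{sec:theories} fixes notation for theories, and
Section~\ref{sec:tensors} defines tensors and uniformity.
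Section~\ref{sec:existence} contains the entire proof. The appendix
explains how to read it in a weaker set theory.

\section{Large Lawvere Theories}\label{sec:theories}

\noindent As is customary when speaking of the category of all large
Lawvere theories, we allow \emph{collections} larger than sets, say by
letting `set' mean element of a fixed Grothendieck universe. This is
only a convenience (Remark~\ref{rem:nbg}). A collection is \emph{small}
if it is in bijection with a set, in which case we treat it as one. We
assume the axiom of choice.

\begin{defn}[Theory]\cite{Dubuc70,HLPP07}
A \emph{quasi-theory} is a category $L$ whose objects are the sets,
equipped with an identity-on-objects functor
$[-]:\Set^{\mathrm{op}}\to L$ that preserves small products. It is a
\emph{large Lawvere theory}, or briefly a \emph{theory}, if every
$L(n,m)$ is small. \emph{Morphisms} of quasi-theories are functors that
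commute with $[-]$.
\end{defn}

\noindent One thinks of $L(n,1)$ as the $n$-ary operations, or as the
terms over variables $n$ up to equality. The monad corresponding to a
theory $L$ is $Tn=L(n,1)$.

\begin{notn}
Preservation of products says precisely that each $m$ is the $m$-th
power of $1$, with projections $\pi_i:m\to1$ induced by the elements
$i\in m$. We therefore identify $x:n\to m$ with the tuple
$\tup{x_i}_{i\in m}$ of its \emph{components} $x_i=\pi_ix$. Thus
\[
  \id_n=\tup{\pi_i}_{i\in n},\qquad \tup{x_i}_i\,y=\tup{x_iy}_i,
\]
and $X^m\subseteq L(n,m)$ for $X\subseteq L(n,1)$. A morphism $n\to1$ is
a \emph{constant} if it factors through the terminal object $0$.
\end{notn}

\noindent A \emph{subtheory} of a quasi-theory is a subcategory that
contains all morphisms $[e]$ and is closed under tupling; it is again a
quasi-theory. Intersections of subtheories are subtheories. Morphisms of
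quasi-theories preserve projections and hence tuples, so the part on
which two of them agree is a subtheory.

\section{Tensors and Uniformity}\label{sec:tensors}

\begin{defn}[Tensor]\cite{HLPP07}
A \emph{commuting cocone} on theories $L_1,L_2$ is a theory $M$ with
morphisms $L_1\to M\leftarrow L_2$, which we leave unnamed, such that
the \emph{tensor law}
\begin{equation}\label{eq:tensor}
  g\Tup{f\tup{x_{ij}}_{j\in k}}_{i\in m}
  =f\Tup{g\tup{x_{ij}}_{i\in m}}_{j\in k}
\end{equation}
holds for all $g\in L_1(m,1)$, $f\in L_2(k,1)$ and $x_{ij}\in M(n,1)$.
A \emph{cocone morphism} is a morphism compatible with the given ones
from $L_1$ and $L_2$. A \emph{tensor} $L_1\otimes L_2$ is an initial
commuting cocone.
\end{defn}

\noindent In~\cite{GS11}, the tensor law is stated for $g:m\to m'$ and
$f:k\to k'$ as $(g\otimes k')(m\otimes f)=(m'\otimes f)(g\otimes k)$.
This is the same condition: its components are the instances
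of~\eqref{eq:tensor} with $x_{ij}=\pi_{(i,j)}$, and the other instances
follow by precomposition.

\begin{defn}[Uniformity]\cite{GS11}\label{def:uniform}
A theory $L$ is \emph{uniform} if for every set-indexed family
$(f_i)_{i\in m}$ in $L(p,1)$ there are a set $k$, an operation
$\hat f\in L(k,1)$, and $u_{ij}\in L(p,1)$, each a projection or a
constant, such that
\begin{equation}\label{eq:uniform}
  f_i=\hat f\tup{u_{ij}}_{j\in k}\qquad\text{for all }i\in m.
\end{equation}
\end{defn}

\noindent This is the equation
$f=(\hat f\otimes m)[\mathsf u]\mathsf c^p_L$ of~\cite{GS11}, written
in components. It lets the members of a family share their outermost
operation, which is what the left side of~\eqref{eq:tensor} requires.

\begin{expl}\cite{GS11}
\begin{enumerate}
\item \emph{Nondeterminism:} For the powerset monad, each $f_i$ is a
  subset of $p$. Take for $\hat f$ the $p$-ary union, and put
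  $u_{ij}=\pi_j$ if $j\in f_i$ and $u_{ij}=\varnothing$ otherwise.
\item \emph{Continuations:} For a set $R$ of results with $|R|\ge2$,
  each $f_i$ is a map $R^p\to R$. Choose an injection $\rho:m\to R^m$
  and a map $\hat f:R^p\times R^m\to R$ with $\hat f(x,\rho(i))=f_i(x)$.
  Then $f_i$ arises from $\hat f$ by filling the last $m$ arguments with
  constants.
\end{enumerate}
\end{expl}

\section{Existence of Tensors}\label{sec:existence}

\noindent Let $L_1,L_2$ be theories, and let $P$ be a quasi-theory with
morphisms $L_1\to P\leftarrow L_2$ satisfying~\eqref{eq:tensor}.

\begin{defn}[Closure]
Let $X\subseteq P(n,1)$ and $r\in\{1,2\}$. A morphism $h:m\to l$ of $P$
\emph{preserves} $X$ if $hx\in X^l$ for all $x\in X^m$. We call $X$
\emph{$L_r$-closed} if every morphism of $L_r$ preserves it; it suffices
to check this for $l=1$. If $X$ is small, we list its elements as the
components of some $x:n\to p$ and put
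\[
  \cl_r X=\{fx\mid f\in L_r(p,1)\}.
\]
\end{defn}

\noindent The collection $\cl_rX$ is small because $L_r(p,1)$ is. It
contains each $\pi_ix$, and it is $L_r$-closed because
$g\tup{f_ix}_i=(g\tup{f_i}_i)x$. Hence it is the least $L_r$-closed
collection containing $X$.

\begin{lem}\label{lem:closure}
Let $L_2$ be uniform. If $B\subseteq P(n,1)$ is small, is $L_1$-closed,
and contains the constants of $L_2$, then $\cl_2B$ is $L_1$-closed.
\end{lem}

\begin{proof}
Let $b:n\to p$ list $B$. Take $g\in L_1(m,1)$ and a family
$(f_ib)_{i\in m}$ in $\cl_2B$, where $f_i\in L_2(p,1)$. Write the $f_i$
as in~\eqref{eq:uniform}. Each $b_{ij}:=u_{ij}b$ is a component of $b$
or a constant of $L_2$, and so lies in $B$. By~\eqref{eq:tensor},
\[
  g\tup{f_ib}_i
  =g\Tup{\hat f\tup{b_{ij}}_j}_i
  =\hat f\Tup{g\tup{b_{ij}}_i}_j .
\]
Every $g\tup{b_{ij}}_i$ lies in $B$, so the right side lies in $\cl_2B$.
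\end{proof}

\begin{thm}[Goncharov and Schr\"oder]\label{thm:main}
If $L_2$ is a uniform large Lawvere theory, then $L_1\otimes L_2$ exists
for every large Lawvere theory $L_1$.
\end{thm}

\begin{proof}
Put $P(n,m)=\prod_M M(n,m)$, where $M$ ranges over all commuting
cocones. With all structure defined factorwise, $P$ is a quasi-theory
with morphisms $L_1\to P\leftarrow L_2$ satisfying~\eqref{eq:tensor}.
Let $L$ be the least subtheory of $P$ containing the images of $L_1$ and
$L_2$. It inherits~\eqref{eq:tensor} from $P$.

\emph{Universality.} For each commuting cocone $M$, projection to the
factor $M$ gives a cocone morphism $L\to M$. Any two cocone morphisms
$L\to M$ agree on a subtheory containing both images, hence on $L$.

\emph{Smallness.} Fix $n$. Let $X\subseteq P(n,1)$ consist of the
projections and the constants of $L_2$, and put
\[
  C=\cl_2\,\cl_1X.
\]
Then $C$ is small and $L_2$-closed, and it is $L_1$-closed by
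Lemma~\ref{lem:closure}. The morphisms of $P$ that preserve $C$ are
closed under composition and tupling and include both images. They
therefore form a subtheory containing $L$. Since $\id_n\in C^n$, every
$h\in L(n,l)$ satisfies $h=h\,\id_n\in C^l$. Thus $L(n,l)$ is small, and
$L$ is an initial commuting cocone.
\end{proof}

\noindent The proof also recovers the normal forms of~\cite{GS11}. Write
$T_r$ for the monad of $L_r$.

\begin{cor}
For uniform $L_2$, evaluation of terms is a surjection
$T_2T_1(n+T_20)\to(L_1\otimes L_2)(n,1)$.
\end{cor}

\begin{proof}
We have shown $L(n,1)\subseteq C$, and the converse holds since $L$ is a
subtheory containing both images. Allowing repetitions, $X$ is listed by
$n+T_20$, hence $\cl_1X$ by $T_1(n+T_20)$, and $C$ by $T_2T_1(n+T_20)$.
\end{proof}

\begin{rem}[A weaker hypothesis]\label{rem:unary}
Theorem~\ref{thm:main} remains true if Definition~\ref{def:uniform} also
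allows $u_{ij}=v\pi_a$, where $v$ is any unary operation. To see this,
take $B=\cl_1\cl_2X$ and $C=\cl_2B$. The only step that needs a new
reason is $u_{ij}b\in B$. An element of $B$ has the form
$g\tup{y_a}_a$ with $g$ in $L_1$ and $y_a\in\cl_2X$, and
\eqref{eq:tensor} gives $vg\tup{y_a}_a=g\tup{vy_a}_a\in B$, as required.

The weaker hypothesis also covers the known case of global
state~\cite{HPP06}, $Tp=(S\times p)^S$. Indeed, the operation
$s\mapsto(t_s,a_s)$ equals
$\mathit{lookup}\tup{\mathit{update}_{t_s}\pi_{a_s}}_{s\in S}$. For
$|S|\ge2$ this theory is not uniform: it has no constants, so
\eqref{eq:uniform} with $p=1$ would make all unary operations equal.
\end{rem}

\begin{rem}[Foundations]\label{rem:nbg}
The product serves only to supply a quasi-theory that
satisfies~\eqref{eq:tensor} and maps to every commuting cocone. In von
Neumann--Bernays--G\"odel set theory (NBG), where that product cannot be
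formed, the usual term model serves the same purpose; see the appendix.
Thus no universe is required.
\end{rem}

\section{Conclusion}

\noindent Tensors with uniform theories exist because closing under a
uniform theory preserves closedness under any theory that commutes with
it, once the constants are present. Working inside a product makes this
the only calculation in the proof. The argument gives representatives
for the operations of the tensor, but no explicit test for their
equality. Questions of conservativity, which are studied for
nondeterminism in the second part of~\cite{GS11}, need such a test and
are not addressed here.

\section*{Appendix: Details for Remark~\ref{rem:nbg}}

\noindent We work in NBG with choice for sets, and use the term model of
\cite[Sections~2 and~3]{BGLS13}. Terms over $n$ are well-founded trees
built from variables in $n$ and an $m$-ary symbol for each
$r\in\{1,2\}$ and $f\in L_r(m,1)$. Two terms are equivalent if their
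equality has a well-founded derivation in equational logic from the
tensor law and the following laws of each $L_r$:
\[
  \pi_a(t_i)_i=t_a,\qquad
  g\bigl(f_i(t_j)_j\bigr)_i=(g\tup{f_i}_i)(t_j)_j .
\]
Terms and derivations are sets, so this defines a relation on a class.
Represent each equivalence class by the set of its members of least
rank, and let $P(n,m)$ be the class of $m$-tuples of equivalence classes
of terms over $n$.

Substitution respects derivability and makes $P$ a quasi-theory. The
displayed laws give morphisms $L_r\to P$, which
satisfy~\eqref{eq:tensor} by construction. Evaluation of terms in a
commuting cocone $M$ respects substitution and validates all the laws,
so it is a cocone morphism $P\to M$. By induction on terms, a subtheory
of $P$ that contains both images is all of $P$.

The proof of Theorem~\ref{thm:main} now applies with $L=P$, and with
evaluation in place of projection. The collection $C$ is a set by
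replacement, and all choices made are indexed by sets.

\end{document}
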